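\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bq}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}

\begin{document}
\title{Twisted lattices, the gauge action and the integral isomorphism problem for enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the isomorphism problem for universal enveloping algebras has a negative answer over the integers. There are arbitrarily large finite families of pairwise non-isomorphic nilpotent Lie rings, free of finite rank, with the same enveloping ring, and they can be chosen to remain non-isomorphic over $\bz_p$ for any given prime $p$. We then solve the nilpotent problem over every commutative noetherian ring $R$: nilpotent Lie $R$-algebras which are free of finite rank are determined by their enveloping algebras if and only if $R$ is a $\bq$-algebra.
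\end{abstract}

\section*{Introduction}

Let $R$ be a commutative ring. The {\em isomorphism problem for enveloping algebras} over $R$ asks whether the implication
\begin{equation}\label{problem}
U(L)\cong U(H)\ \text{as associative $R$-algebras}\quad\Longrightarrow\quad L\cong H
\end{equation}
holds for Lie $R$-algebras $L$ and $H$ which are free of finite rank. Over fields the question goes back to Bergman \cite[p.~187]{bergman}, and \cite{usefi} is a survey. For $R=\bz$ it is the Lie counterpart of the isomorphism problem for integral group rings. Finite nilpotent groups are determined by their integral group rings, by the work of Roggenkamp and Scott \cite{rs} and Weiss \cite{weiss}, while Hertweck \cite{hertweck} found a counterexample among solvable groups.

Campos, Petersen, Robert-Nicoud and Wierstra \cite{cprw} proved (\ref{problem}) for nilpotent Lie algebras over a field of characteristic zero, and pointed out the analogy with the Roggenkamp--Scott theorem. Over fields of positive characteristic there are counterexamples, due to Riley and Usefi \cite{ru} and Schneider and Usefi \cite{su}. The restricted version of the problem has a negative answer as well, by a recent result of Garc\'{\i}a-Mart\'{\i}nez \cite{gm}. The standard examples in characteristic $p$ come from isomorphisms of Hopf algebras, and depend on $p$th powers being primitive. Nothing of this kind can happen over $\bz$, where $L$ is the set of primitive elements of $U(L)$. To our knowledge the integral problem has remained undecided, with or without nilpotency.

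We answer it in the negative, and in the nilpotent case. In particular, the Roggenkamp--Scott theorem has no analogue for Lie rings. By a {\em Lie lattice} we mean a Lie algebra over $\bz$ which is free of finite rank.

\begin{theorem}\label{main}
For any prime $p$ and any integers $m\ge2$ and $e\ge1$, there are nilpotent Lie lattices $L_1,\dots,L_m$ of derived length $3$ with the following properties.
\begin{enumerate}
\item[(i)] The rings $U(L_1),\dots,U(L_m)$ are isomorphic.
\item[(ii)] Let $\cO$ be any discrete valuation ring of characteristic zero, with residue characteristic $p$ and absolute ramification index at most $e$. Then the Lie $\cO$-algebras $L_i\otimes\cO$ are pairwise non-isomorphic. In particular, so are the $L_i$.
\end{enumerate}
For $m=2$ and $e=1$, the lattices can be taken of rank $4p^2+4$.
\end{theorem}

Since the prime and the ramification are arbitrary, we can determine all the noetherian rings over which the theorem of \cite{cprw} holds.

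\begin{theorem}\label{rings}
Let $R$ be a commutative noetherian ring. Then (\ref{problem}) holds for all nilpotent Lie $R$-algebras $L$ and $H$ which are free of finite rank if and only if $R$ is a $\bq$-algebra.
\end{theorem}

Both results rest on a comparison of two gauge actions. Lie brackets and associative products are Maurer--Cartan elements, and a gauge transformation transports them along the exponential of a nilpotent operator. Over $\bq$, symmetrization gives an equivariant projection $U(L)\to L$. The insight of \cite{cprw} is that such a retraction turns associative gauge equivalences into Lie gauge equivalences.

Over $\bz$, the two kinds of gauge transformation can have different denominators. Take $h\in L$ with $\ad_h$ nilpotent, and a polynomial $f$ without constant term. We compare the linear automorphism $\exp f(\ad_h)$ of $L\otimes\bq$ with the algebra automorphism $\exp\ad_{f(h)}$ of $U(L\otimes\bq)$. They differ by the symmetric $2$-cocycle
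$$
J_f(x,y)=\exp\bigl(f(x+y)-f(x)-f(y)\bigr).
$$
For $f(x)=x^{p^k}$ with $k\ge1$, this cocycle is $p$-integral although $\exp f$ is not. The first automorphism therefore moves $L$ to another Lie lattice, while the second identifies the two enveloping rings. For a suitable $L$, the two lattices can be isomorphic over $\cO$ only if $\cO$ has an element of valuation $1/p+\dots+1/p^k$.

Section 1 contains this construction and the proof of Theorem \ref{main}. In Section 2 we prove Theorem \ref{rings}. We also give there, in Theorem \ref{eight}, an independent non-nilpotent counterexample of rank $8$, which works over every ring in which $2$ is not invertible.

\section{Enveloping rings and twisted lattices}

We use two standard facts \cite[Ch.~I, \S2]{bourbaki}. Enveloping algebras commute with extension of scalars, and the Poincar\'e--Birkhoff--Witt theorem holds for Lie algebras which are free over the base ring. Thus, for a Lie lattice $L$, the ring $U(L)$ is the subring of $U(L_\bq)$ generated by $L$, where $L_\bq=L\otimes\bq$.

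Fix a Lie lattice $L$, an element $h\in L$ and an integer $d\ge1$ such that $\delta=\ad_h$ satisfies $\delta^{d+1}=0$ on $L$.

\begin{definition}
Let $f\in\bq[x]$ with $f(0)=0$. Since $y$ divides $f(x+y)-f(x)-f(y)$, the element
$$
J_f(x,y)=\exp\bigl(f(x+y)-f(x)-f(y)\bigr)\in\bq[x,y]/(y^{d+1})
$$
is well defined. We call $f$ {\em admissible} if $J_f$ has integer coefficients. The {\em twist} of $L$ by an admissible $f$ is the subgroup
$$
L^f=e^{f(\delta)}L\subset L_\bq.
$$
\end{definition}

As $J_f\equiv1$ modulo $y$, the inverse $J_f^{-1}$ also has integer coefficients when $f$ is admissible. Modifying an operation by an invertible $2$-cocycle is Drinfeld's twisting procedure \cite{drinfeld}, and the first assertion below is an instance of it.

\begin{theorem}\label{twist}
If $f$ is admissible, then $L^f$ is a Lie lattice and $U(L^f)\cong U(L)$.
\end{theorem}

\begin{proof}
Write $g=e^{f(\delta)}$. Let $\mu\colon L_\bq\otimes L_\bq\to L_\bq$ be the bracket, and put $\delta_1=\delta\otimes1$ and $\delta_2=1\otimes\delta$. Since $\delta\mu=\mu(\delta_1+\delta_2)$, we have
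$$
g^{-1}\mu\,(g\otimes g)=\mu\, e^{-f(\delta_1+\delta_2)+f(\delta_1)+f(\delta_2)}=\mu\, J_f(\delta_1,\delta_2)^{-1}.
$$
The right hand side maps $L\otimes L$ into $L$. Hence $L^f=gL$ is closed under the bracket, and $U(L^f)$ is the subring of $U(L_\bq)$ generated by $gL$.

Extend $\delta$ to the locally nilpotent derivation $[h,-]$ of $U(L_\bq)$, and let $\rho$ be right multiplication by $h$. The operators $\rho$ and $\delta$ commute, and left multiplication by $h$ is $\rho+\delta$. Therefore
$$
\ad_{f(h)}=f(\rho+\delta)-f(\rho).
$$
This is a multiple of $\delta$ in $\bq[\rho,\delta]$, so it is a locally nilpotent derivation. It follows that $\theta=\exp\ad_{f(h)}$ is an algebra automorphism of $U(L_\bq)$, and that
$$
\theta(a)=J_f(\rho,\delta)\,g(a),\qquad a\in L_\bq.
$$
Write $J_f=\sum j_{rs}x^ry^s$ and $J_f^{-1}=\sum j'_{rs}x^ry^s$. These are finite sums with integer coefficients, and for $a\in L$ we obtain
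$$
\theta(a)=\sum j_{rs}\,g(\delta^sa)\,h^r,\qquad
g(a)=\sum j'_{rs}\,\theta(\delta^sa)\,h^r.
$$
Here $\delta^sa\in L$ and $h=g(h)=\theta(h)$. Thus $\theta(L)$ and $gL$ generate the same subring, that is, $\theta\bigl(U(L)\bigr)=U(L^f)$.
\end{proof}

\begin{lemma}\label{admissible}
Let $q$ be a power of the prime $p$, and let $c$ be the product of all the primes $\ell\le d$ with $\ell\ne p$. Then $f(x)=cx^q$ is admissible.
\end{lemma}

\begin{proof}
We have $(x+y)^q-x^q-y^q=pW$ with $W\in y\,\bz[x,y]$. Hence
$$
J_f=\sum_{j=0}^d\frac{(cp)^j}{j!}\,W^j.
$$
For $j\le d$, each prime factor of $j!$ divides $cp$ and has multiplicity less than $j$ in $j!$. So $j!$ divides $(cp)^j$.
\end{proof}

We now choose a lattice whose twists can be told apart. For a field $K$ of characteristic zero, let $K[X]_n$ be the space of polynomials of degree at most $n$, and let $\partial=d/dX$. Let $\Gamma_n\subset\bq[X]_n$ be the subgroup generated by the divided powers $X^i/i!$, $0\le i\le n$. Fix $N\ge2$ and consider the Lie algebra
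$$
\fg=\bq h\oplus\bigl(\bq[X]_N\oplus\bq[X]_N\oplus\bq[X]_{2N}\bigr)
$$
with brackets
\begin{align*}
[h,(a,b,z)]&=(\partial a,\partial b,\partial z),\\
[(a_1,b_1,z_1),(a_2,b_2,z_2)]&=(0,0,a_1b_2-b_1a_2).
\end{align*}
The summand in parentheses is a $2$-step nilpotent Lie algebra, on which $h$ acts as a derivation by the Leibniz rule. Give $h$ degree $1$, and give $X^i$ degree $N+1-i$ in the first two polynomial summands and degree $2N+2-i$ in the third. This is a positive grading, so $\fg$ is nilpotent. Its derived algebra contains $(1,0,0)$ and $(0,1,0)$ and lies in the $2$-step nilpotent summand, so the derived length is $3$.

Since $\Gamma_N\Gamma_N\subset\Gamma_{2N}$ and $\partial\Gamma_n\subset\Gamma_n$, the subgroup
\begin{equation}\label{lattice}
L=\bz h\oplus\Gamma_N\oplus\Gamma_N\oplus\Gamma_{2N}
\end{equation}
is a Lie lattice of rank $4N+4$ with $L_\bq=\fg$. For the rest of the section, twists refer to this $L$ and this $h$, with $d=2N$.

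\begin{theorem}\label{rigid}
Let $\cO$ be a domain of characteristic zero with fraction field $K$, and let $f_1,f_2$ be admissible. If $L^{f_1}\otimes\cO\cong L^{f_2}\otimes\cO$, then there are $u\in\cO^\times$ and $s\in K$ such that all the coefficients of degree at most $N$ of
$$
\exp\bigl(sy+f_1(y)-f_2(uy)\bigr)
$$
belong to $\cO$.
\end{theorem}

\begin{proof}
Write $L_\cO=L\otimes\cO$ and $\fg_K=\fg\otimes K$. The given isomorphism extends to an automorphism $\varphi$ of $\fg_K$ which maps $e^{f_1(\delta)}L_\cO$ onto $e^{f_2(\delta)}L_\cO$. Put
$$
I=K[X]_N\oplus K[X]_N\oplus K[X]_{2N},\qquad C=[I,I]=K[X]_{2N}.
$$
If $\xi\in I$, then $\ad_\xi^3=0$. If $\xi\notin I$, then $\ad_\xi$ acts on $C$ as a nonzero multiple of $\partial$, so $\ad_\xi^3\neq0$. Hence $\varphi$ preserves $I$, and thus also $C$.

Both lattices project onto $\cO h$ in $\fg_K/I$. Therefore $\varphi(h)\equiv u^{-1}h$ modulo $I$ for some $u\in\cO^\times$. Let $\sigma$ be the automorphism of $\fg_K$ which sends $h$ to $uh$ and each polynomial $P(X)$ to $P(X/u)$. It preserves $L_\cO$, and $\sigma\delta\sigma^{-1}=u\delta$. Then $\psi=\sigma\varphi$ satisfies
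\begin{equation}\label{psi}
\psi(h)\equiv h \pmod I,\qquad \psi\bigl(e^{f_1(\delta)}L_\cO\bigr)=e^{f_2(u\delta)}L_\cO .
\end{equation}

Let $T$ and $S$ be the automorphisms induced by $\psi$ on $I/C=K[X]_N\oplus K[X]_N$ and on $C$. Since $I$ acts trivially on $I/C$ and on $C$, both commute with $\partial$. Letting $y$ act as $\partial$, the element $X^n/n!$ is a basis of $K[X]_n$ over $K[y]/(y^{n+1})$, and also a basis of $\Gamma_n\otimes\cO$ over $\cO[y]/(y^{n+1})$. So there are polynomials $S(y)$ and $T_{ij}(y)$ such that
$$
S=S(\partial),\qquad T(a,b)=\bigl(T_{11}(\partial)a+T_{12}(\partial)b,\ T_{21}(\partial)a+T_{22}(\partial)b\bigr).
$$
Intersecting the second equality of (\ref{psi}) with $C$ gives
\begin{equation}\label{unit}
S(y)\,e^{f_1(y)-f_2(uy)}\in\bigl(\cO[y]/(y^{2N+1})\bigr)^\times .
\end{equation}
In particular, $S(0)\in\cO^\times$.

To find $S$, attach to a polynomial $P=\sum p_{ij}y_1^iy_2^j$ the bilinear map
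$$
(a,b)\longmapsto\sum p_{ij}\,(\partial^ia)(\partial^jb),\qquad a,b\in K[X]_N.
$$
Evaluating on divided powers and setting $X=0$, we see that this map vanishes exactly when $P\in(y_1^{N+1},y_2^{N+1})$. The map $(a,b)\mapsto S(\partial)(ab)$ is attached to $S(y_1+y_2)$. Since $\psi$ preserves the bracket $I/C\times I/C\to C$, the following identities hold in $K[y_1]/(y_1^{N+1})\otimes K[y_2]/(y_2^{N+1})$:
\begin{align*}
T_{1j}(y_1)T_{2j}(y_2)-T_{2j}(y_1)T_{1j}(y_2)&=0,\qquad j=1,2,\\
T_{11}(y_1)T_{22}(y_2)-T_{21}(y_1)T_{12}(y_2)&=S(y_1+y_2).
\end{align*}
By the first, $T_{1j}$ and $T_{2j}$ are linearly dependent over $K$ in $K[y]/(y^{N+1})$. By the second, $S(y_1+y_2)$ is then a product $t_1(y_1)t_2(y_2)$. Setting either variable equal to zero, we deduce that, in the same ring,
$$
S(0)\,S(y_1+y_2)=S(y_1)\,S(y_2).
$$
Write $S(y)=\sum S_iy^i$. The coefficients of $y_1^iy_2$ give $(i+1)S_0S_{i+1}=S_iS_1$ for $0\le i<N$. Hence $S(y)\equiv S_0e^{sy}$ modulo $y^{N+1}$, with $s=S_1/S_0$. The theorem now follows from (\ref{unit}).
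\end{proof}

It remains to see when a linear term can cancel the denominators of $\exp(cy^q)$. Cancellations of this sort are familiar from Dwork's exponential \cite{dwork}. Here we only need two coefficients.

\begin{lemma}\label{valuation}
Let $\cO$ be a discrete valuation ring of characteristic zero, with fraction field $K$ and residue characteristic $p$. Let $q=p^k$ with $k\ge1$, and let $c\in\cO^\times$, $s\in K$ and $r(y)\in y^{pq}\cO[y]$. If the coefficients of $y^q$ and $y^{pq}$ in
$$
\exp\bigl(sy+cy^q+r(y)\bigr)
$$
belong to $\cO$, then $q$ divides the absolute ramification index of $\cO$.
\end{lemma}

\begin{proof}
Normalize the valuation by $v(p)=1$, so that $v(K^\times)=\frac1{e_0}\bz$, where $e_0$ is the ramification index. Legendre's formula gives
$$
v(q!)=\frac{q-1}{p-1},\qquad v\bigl((jq)!\bigr)=j\,v(q!)\ \ (0\le j<p),\qquad v\bigl((pq)!\bigr)=p\,v(q!)+1.
$$
Put $w=s^q/q!$. The coefficient of $y^q$ is $w+c$, so $v(w)\ge0$. Up to an element of $\cO$ coming from $r$, the coefficient of $y^{pq}$ is
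$$
\sum_{j=0}^p\frac{c^{\,p-j}}{(p-j)!}\,\frac{s^{jq}}{(jq)!}.
$$
The terms with $0<j<p$ have valuation $j\,v(w)\ge0$. The term with $j=0$ has valuation $-1$, and the term with $j=p$ has valuation $p\,v(w)-1$. As the sum lies in $\cO$, we must have $v(w)=0$. Therefore
$$
v(s)=\frac{v(q!)}{q}=\frac{1+p+\dots+p^{k-1}}{p^k}.
$$
The numerator is prime to $p$, so $p^k$ divides $e_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $k$ with $p^k>e$, and put
$$
N=p^{k+m-1},\qquad q_i=p^{k+i-1}\quad(1\le i\le m-1).
$$
Let $L$ be the lattice (\ref{lattice}), and let $c$ be the product of the primes $\ell\le2N$ other than $p$. The polynomials
$$
f_i(x)=cx^{q_i}\quad(1\le i\le m-1),\qquad f_m=0,
$$
are admissible by Lemma \ref{admissible}. Set $L_i=L^{f_i}$. By Theorem \ref{twist}, these are Lie lattices with $U(L_i)\cong U(L)$, which proves (i). Each of them spans $\fg$, so it is nilpotent of derived length $3$.

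Let $\cO$ be as in (ii), and suppose that $L_i\otimes\cO\cong L_j\otimes\cO$ with $i<j$. By Theorem \ref{rigid}, for some $u\in\cO^\times$ and $s\in K$ the series
$$
\exp\bigl(sy+cy^{q_i}-f_j(uy)\bigr)
$$
has coefficients in $\cO$ up to degree $N\ge pq_i$. We have $c\in\cO^\times$ and $f_j(uy)\in y^{pq_i}\cO[y]$. By Lemma \ref{valuation}, $q_i$ divides the ramification index of $\cO$. This is impossible, since $q_i>e$, and (ii) follows.

For $m=2$ and $e=1$ we may take $k=1$. Then $N=p^2$, and the rank is $4p^2+4$.
\end{proof}

\section{Noetherian base rings and the gauge action}

We begin with the positive half of Theorem \ref{rings}. When $R$ is a field, it is the theorem of \cite{cprw}. We adapt their retraction argument \cite[\S1]{cprw}, applying it directly to a truncation of the enveloping algebra. In this form it needs no splitting of the lower central series, and so it works over any $\bq$-algebra.

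\begin{theorem}\label{positive}
Let $R$ be a commutative $\bq$-algebra, and let $L$ and $H$ be nilpotent Lie $R$-algebras which are free as $R$-modules. If $U(L)\cong U(H)$, then $L\cong H$.
\end{theorem}

\begin{proof}
We first fix notation. Let $V$ be a free $R$-module with a Lie bracket $\mu$ and lower central series $V=V_1\supset V_2\supset\cdots$. Symmetrization identifies the symmetric algebra $S(V)$ with $U(V,\mu)$, compatibly with the adjoint actions of $V$. Let $\star_\mu$ be the resulting product on $S(V)$, and let $\pi\colon S(V)\to V$ be the projection. Then
\begin{equation}\label{equivariant}
\pi(x\star_\mu a-a\star_\mu x)=\mu\bigl(x,\pi(a)\bigr),\qquad x\in V,\ a\in S(V).
\end{equation}
Symmetrization is natural, so products can be computed in a free Lie algebra over $\bq$. Thus:
\begin{itemize}
\item[$(*)$] $(x_1\cdots x_k)\star_\mu(x_{k+1}\cdots x_l)$ is a universal rational combination of products of Lie monomials, and each $x_j$ occurs exactly once in each of these products.
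\end{itemize}
Let $F_n\subset S(V)$ be spanned by the products $x_1\cdots x_k$ with $x_j\in V_{i_j}$ and $\sum i_j\ge n$. For $n\ge1$ we have $F_n\cap V=\pi(F_n)=V_n$. By $(*)$, $F_i\star_\mu F_j\subset F_{i+j}$. The augmentation ideal is $\omega=F_1$, and $V_i\subset\omega^i$. It follows that $F_n=\omega^n$.

Let $\varphi\colon U(H)\to U(L)$ be an isomorphism, and let $\varepsilon$ be the augmentation of $U(L)$. The map $x\mapsto x-\varepsilon\varphi(x)$, $x\in H$, extends to an automorphism of $U(H)$. Composing with it, as in \cite{ru}, we may assume that $\varphi$ preserves the augmentation ideals. Since $\omega=L+\omega^2$ in $U(L)$, induction gives $\varphi(H_n)\subset L_n+\omega^{n+1}$, where $H_n$ and $L_n$ now denote the terms of the lower central series. Hence $\alpha=\pi\varphi|_H$ maps $H_n$ into $L_n$, and
\begin{equation}\label{leading}
\varphi(x)\equiv\alpha(x)\pmod{\omega^{n+1}},\qquad x\in H_n.
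\end{equation}
The same holds for $\varphi^{-1}$ and $\beta=\pi\varphi^{-1}|_L$. Thus $\beta\alpha-\id$ and $\alpha\beta-\id$ send each term of the lower central series into the next one. By nilpotency, $\alpha$ is a module isomorphism and $\alpha(H_n)=L_n$ for all $n$.

Through $\alpha$, we regard $L$ and $H$ as two brackets $\mu$ and $\nu$ on a single module $V$, with the same lower central series. Choose $c$ with $V_{c+1}=0$, and put $A=S(V)/F_{c+1}$. Both products, the filtration, $\pi$ and $\varphi$ descend to $A$, and $V\subset A$. Say that a linear or bilinear map on $A$ or $V$ has {\em order $\ge n$} if it raises the total filtration degree by at least $n$. The monomial $x_1\cdots x_k$ is the symmetrized product of the $x_j$ for both $\star_\mu$ and $\star_\nu$. Hence, by (\ref{leading}),
\begin{equation}\label{hyp}
\varphi\colon(A,\star_\nu)\to(A,\star_\mu)\ \text{is an isomorphism, and $\varphi-\id$ has order $\ge1$.}
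\end{equation}

Suppose that $\mu-\nu$ has order $\ge n$, as it does for $n=0$. We will replace $\nu$ by an isomorphic bracket $\nu'$, with the same lower central series, such that (\ref{hyp}) still holds and $\mu-\nu'$ has order $\ge n+1$. After $c$ such steps the two brackets coincide, which proves the theorem.

The operator $D=\log\varphi$ on $A$ has order $\ge1$. It acts on bilinear maps by
$$
(\ad_Dm)(a,b)=D\,m(a,b)-m(Da,b)-m(a,Db),
$$
and this action raises the order by at least one. Condition (\ref{hyp}) is the gauge relation $\star_\mu=e^{\ad_D}(\star_\nu)$. Solving it as in the Lawrence--Sullivan formula \cite{ls}, we get
$$
\ad_D(\star_\nu)=\sum_{i\ge0}\frac{B_i}{i!}\ad_D^i(\star_\mu-\star_\nu),
$$
where the Bernoulli numbers are defined by $t/(e^t-1)=\sum B_it^i/i!$. By $(*)$, the difference $\star_\mu-\star_\nu$ has order $\ge n$. So, modulo maps of order $\ge n+1$,
$$
\ad_D(\star_\nu)\equiv\star_\mu-\star_\nu .
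$$
Restrict this congruence to $V\times V$, antisymmetrize, and apply $\pi$. The operator $E=\pi D|_V$ has order $\ge1$, and (\ref{equivariant}) for $\nu$ gives
$$
\ad_E(\nu)\equiv\mu-\nu.
$$
In particular, $\ad_E(\nu)$ has order $\ge n$. Therefore the bracket $\nu'=e^{\ad_E}(\nu)$ satisfies
$$
\nu'\equiv\nu+\ad_E(\nu)\equiv\mu.
$$
Finally, $e^E\colon(V,\nu)\to(V,\nu')$ is a Lie isomorphism preserving each $V_i$, and (\ref{hyp}) holds for $\nu'$ and $\varphi\circ S(e^{-E})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rings}]
By Theorem \ref{positive}, it is enough to find a counterexample when $R$ is not a $\bq$-algebra.

Assume first that the additive group of $R$ is torsion free, and choose a prime $p$ which is not invertible in $R$. Let $\mathfrak p$ be a prime ideal minimal over $pR$, and let $\mathfrak q\subset\mathfrak p$ be a minimal prime of $R$. The elements of $\mathfrak q$ are zero divisors, so $\mathfrak q\cap\bz=0$. By the principal ideal theorem, $(R/\mathfrak q)_{\mathfrak p}$ is a noetherian local domain of dimension one. It has characteristic zero and residue characteristic $p$. By the Krull--Akizuki theorem \cite[Thm.~11.7]{matsumura}, its integral closure is a Dedekind domain. Localizing at a maximal ideal, we obtain a homomorphism $R\to\cO$ to a discrete valuation ring of characteristic zero and residue characteristic $p$.

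Apply Theorem \ref{main} with $m=2$ and with $e$ the ramification index of $\cO$. The nilpotent Lie algebras $L_1\otimes R$ and $L_2\otimes R$ have isomorphic enveloping algebras. They are not isomorphic, since their extensions to $\cO$ are not.

If $R$ has additive torsion, there are a prime $p$ and an element $r\ne0$ with $pr=0$. In this case we insert the factor $r$ into the known example in characteristic $p$ (see \cite{ru} and \cite[Example 6.1]{usefi}). Let $L$ have basis $x,w,v_0,\dots,v_p$ and nonzero brackets $[x,v_i]=v_{i-1}$, $1\le i\le p$. Let $H$ have the same basis and brackets, together with $[w,v_p]=rv_0$. Both are nilpotent. Since $pr=0$, in either enveloping algebra
$$
[rx^p,v_i]=r\ad_x^p(v_i).
$$
So the substitution $w\mapsto w+rx^p$, with the other generators fixed, defines an isomorphism $U(H)\to U(L)$, whose inverse is $w\mapsto w-rx^p$.

Let $\mathfrak a\neq R$ be the annihilator of $r$. Bracketing with $x$ and $v_p$ shows that the centre of $H$ is $Rv_0+\mathfrak aw$, which is contained in $[H,H]+\mathfrak aH$. The central element $w$ of $L$ is not in $[L,L]+\mathfrak aL$. Hence $L\not\cong H$.
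\end{proof}

Lemma \ref{valuation} uses the discreteness of the valuation, so it gives no information over a ring such as the ring $\overline\bz$ of all algebraic integers. Our last result covers this ring, at the cost of nilpotency. We adjoin to a Lie lattice a derivation which becomes inner in the enveloping ring. This device underlies the example in characteristic $p$ just used, and also Mazur's approach to group rings \cite{mazur}. Here a Casimir element takes the place of the $p$th power.

For $\epsilon\in\{0,1\}$, let $M_\epsilon$ have basis $x_+,x_-,t,z,a,b,w,\xi$ over $\bz$, with brackets
\begin{gather*}
[t,x_\pm]=\pm x_\pm,\qquad [x_+,x_-]=2t-z,\\
[\xi,t]=b,\qquad[\xi,z]=2b,\qquad[\xi,a]=z,\qquad[\xi,w]=\epsilon b,
\end{gather*}
all other pairs of basis elements commuting. The first seven elements span $G=\mathfrak{gl}_2(\bz)\oplus\bz^3$, where $t=E_{11}$ and $z$ is the identity matrix. The operator $\ad_\xi$ kills $[G,G]$ and maps $G$ into its centre, so it is a derivation of $G$. Thus $M_\epsilon$ is a Lie lattice of rank $8$.

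\begin{theorem}\label{eight}
The rings $U(M_0)$ and $U(M_1)$ are isomorphic. For a commutative ring $R$, the Lie algebras $M_0\otimes R$ and $M_1\otimes R$ are isomorphic if and only if $2$ is invertible in $R$.
\end{theorem}

\begin{proof}
Consider the element
$$
\Omega=x_-x_++t^2+t-tz+ab\in U(G).
$$
It commutes with $t$, and
\begin{align*}
[x_+,\Omega]&=\bigl((2t-z)-(2t-1)-1+z\bigr)x_+=0,\\
[x_-,\Omega]&=x_-\bigl(-(2t-z)+(2t-1)+1-z\bigr)=0.
\end{align*}
So $\Omega$ is central in $U(G)$. Moreover, in both enveloping rings,
$$
[\xi,\Omega]=2tb+b-bz-2tb+zb=b.
$$
Hence $w\mapsto w+\Omega$, with the other generators fixed, defines a homomorphism $U(M_1)\to U(M_0)$. As $\Omega$ does not involve $w$, the substitution $w\mapsto w-\Omega$ defines its inverse.

If $2$ is invertible in $R$, then $w\mapsto w+z/2$ gives a Lie isomorphism $M_1\otimes R\to M_0\otimes R$. Otherwise $R$ maps to a field $K$ of characteristic $2$, and it suffices to distinguish the Lie algebras over $K$. There $z$ and $b$ are central. Bracketing with $t$ and $x_+$ shows that a central element has no component along $x_\pm$, $\xi$ or $t$. Finally,
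$$
[\xi,\lambda a+\kappa w]=\lambda z+\epsilon\kappa b .
$$
So the centre of $M_0\otimes K$ has dimension $3$, while that of $M_1\otimes K$ has dimension $2$.
\end{proof}

\begin{remark}
The Lie lattices in each of our examples become isomorphic over $\bq$, so they do not bear on the problem for non-nilpotent Lie algebras over a field of characteristic zero. We do not know whether the noetherian hypothesis can be removed from Theorem \ref{rings}. For instance, (\ref{problem}) fails over $\overline\bz$ by Theorem \ref{eight}, but our arguments do not decide whether it holds there for nilpotent Lie algebras.
\end{remark}

\end{document}
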